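# Roundabout Waves and First-Order Condensation on a Ring: Exact Results for the Charged System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arndt and Rittenberg described the stationary state of a three-state ring model with unequal charge densities by roundabout solutions of mean-field equations, the two-component Burgers equations. We treat the stochastic model itself, in the canonical ensemble, in the scaling limit in which the damping constant of these equations stays finite. We prove that the stationary process converges to a rigidly rotating wave, and we find its profile and velocity exactly. If the hopping rate is fixed, the mean-field wave is correct. If the hopping rate scales like the inverse size of the ring, it is not, and we give the equations that replace it. In that case we also obtain the phase diagram. At most one condensate forms, it appears through a first-order transition located by an equal-area rule, and the homogeneous state is metastable for an exponentially long time.

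## 1 Introduction

In the model of Arndt, Heinzel and Rittenberg [2], each site of a ring holds a positive particle, a negative particle or a vacancy. The moves are

$$
(+)(0)\to(0)(+),\qquad (0)(-)\to(-)(0)\qquad\text{with rate }\lambda ,
$$
$$
(+)(-)\to(-)(+)\ \text{ with rate } q,\qquad (-)(+)\to(+)(-)\ \text{ with rate } 1 .
$$

The numbers $N_+,N_-,N_0$ are conserved. The maximal run of charges between two consecutive vacancies will be called a *cluster*.

For unequal densities, Arndt and Rittenberg [1] found travelling solutions of the mean-field equations, made of a condensate without vacancies and a homogeneous fluid. These solutions agree well with their simulations. They also found solutions with several condensates or none. They left open both the domain in which the solutions exist and their stability.

Later work has mostly concerned fixed rates. For equal densities and fixed $q>1$, the grand canonical calculation of Rajewsky, Sasamoto and Speer [3], completed by Sasamoto and Zagier [4], gives a sharp crossover instead of a transition. Kafri et al. [5] explained this through a zero-range process. The totally asymmetric model, which has no condensate, was studied in Ref. [6]. We know of no proof that the stochastic model follows a roundabout wave, nor of any exact determination of that wave.

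We provide both. Let $L\to\infty$ with

$$
\frac{N_+}{L}\to p,\quad \frac{N_-}{L}\to m,\quad \frac{N_0}{L}\to v,\qquad
c_L:=L(q-1)\to c,\qquad b_L:=\frac1{L\lambda}\to b. \tag{1.1}
$$

Here $p,m,v>0$, $c\in\mathbb R$, $b\ge0$ and $\lambda\le1$. We write $N=N_++N_-$ and $n=p+m$, and place site $i$ at the point $i/L$ of a circle of perimeter $n+v$. We do not impose $n+v=1$, so that $v$ can be varied alone.

For $c>0$ the parameters of Ref. [1] become $\nu=1/c$ and $\eta=1/(bc)$, and its moisture constant tends to zero. Thus (1.1) is the limit in which the solutions of Ref. [1] keep a nontrivial shape. The case $b=0$ includes every fixed $\lambda\le 1$, and $b=c=0$ includes the model with $q=1$.

The form of the condensate profile and the continuity conditions at its ends come from Ref. [1]. Our estimate of the weight of a cluster builds on the matrices, path expansion and convexity argument of Enaud and Derrida [7] for the open exclusion process. Their matrices were used rigorously, at fixed asymmetry, by Hegde and Yang [8]. Weak asymmetry was used to study the ABC model in Ref. [9], and discontinuous condensation with size-dependent rates occurs in the zero-range process of Ref. [10].

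In Sec. 2 we construct the waves and state the results. Sec. 3 deals with a single cluster. The stationary state is determined in Sec. 4 for $b>0$ and in Sec. 5 for $b=0$. The rotation is proved in Sec. 6. We compare with mean-field theory in Sec. 7 and conclude in Sec. 8.

## 2 The roundabout solutions and the main results

### 2.1 The profile of a condensate

Assume $cb<2$. For $j>0$ and $0<u<1$ put

$$
z=ju,\qquad w=j(1-u),\qquad Q(\rho)=z(1-\rho)+w\rho-c\rho(1-\rho).
$$

The density of positive particles in a condensate of length $a$ will solve

$$
\rho'=-Q(\rho),\qquad \rho(0)=1-bw,\qquad \rho(a)=bz . \tag{2.1}
$$

With $V=z-w$, the differential equation reads

$$
V\rho+c\rho(1-\rho)-\rho'=z. \tag{2.2}
$$

So $\rho(y+Vt)$ is a travelling solution of the viscous Burgers equation.

**Lemma 1.** *For every $a>0$ and $u\in(0,1)$ there is exactly one $j=j(a,u)$ with $bj<1$ for which (2.1) has a solution $\rho_{a,u}$. This solution has $\rho'<0$. Moreover:*

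1. *The quantities $j$, $\rho_{a,u}$ and $P(a,u)=\int_0^a\rho_{a,u}$ are analytic in $(a,u,b)$, including at $b=0$.*
2. *The function $j$ decreases strictly with $a$ and does not increase with $b$. As $a\to0$, $bj\to1$ if $b>0$, while $j=O(1/a)$ if $b=0$.*
3. *$P(a,u)$ increases strictly from $0$ to $a$ as $u$ goes from $0$ to $1$.*

*Proof.* Since $bj<1$, a solution exists if and only if $Q>0$ on $[bz,1-bw]$ and

$$
A(z,w):=\int_{bz}^{1-bw}\frac{d\rho}{Q(\rho)}=a .
$$

The function $A$ has negative derivatives in $z$, $w$ and $b$. At fixed $u$, the admissible $j$ form an interval with upper end $1/b$.

At that end $A\to0$. For $b>0$ the range of integration shrinks to the point $u$, where $Q=(2/b-c)u(1-u)>0$. For $b=0$ we have $A=O(1/j)$. At the lower end $Q$ acquires a zero in the range of integration, so $A\to\infty$. This gives existence, uniqueness and statement 2. The implicit function theorem gives statement 1.

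Now let $u<\tilde u$, with the same $a$. Since $A$ is monotone, $z<\tilde z$ and $w>\tilde w$. Hence $\tilde\rho\ge\rho$ at both ends, and $\tilde Q-Q$ is a strictly decreasing function of its argument.

Suppose that $\tilde\rho<\rho$ on a maximal interval $(y_1,y_2)$. Comparing derivatives at its ends gives

$$
(\tilde Q-Q)(\rho(y_1))\ge0\ge(\tilde Q-Q)(\rho(y_2)).
$$

This contradicts $\rho(y_1)>\rho(y_2)$. So $\tilde\rho\ge\rho$. The two profiles differ, and therefore $P$ increases strictly.

Finally let $u\to1$ and put $\bar\rho=1-\rho$. Along a sequence on which $z$ is bounded, $w\to0$. Then $\bar\rho(0)=bw$ and $\bar\rho'\le(z+|c|)\bar\rho+w$ give $\bar\rho\to0$. If instead $z\to\infty$, then $\bar\rho'\ge(z-|c|)\bar\rho$ gives $\bar\rho(y)\le e^{-(z-|c|)(a-y)}$. In both cases $P\to a$. The limit $u\to0$ is symmetric. ∎

### 2.2 Sewing the condensate to the fluid

For $0\le a\le n$, define $u(a)$ and $r(a)$ by

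$$
P(a,u)+(n-a)u=p,\qquad r(a)=\frac{n-a}{n-a+v}. \tag{2.3}
$$

By Lemma 1, $u(a)$ is unique and continuous, and $u(0)=p/n$. It is analytic on $(0,n)$, because the $u$-derivative of the left side is at least $n-a$.

With $u=u(a)$, the *wave of size $a$* is the profile $\varrho^a=(\varrho_+,\varrho_-)$ given by

$$
\varrho^a(y)=
\begin{cases}
\big(\rho_{a,u}(y),\,1-\rho_{a,u}(y)\big), & 0<y<a,\\
\big(r(a)u,\,r(a)(1-u)\big), & a<y<n+v .
\end{cases} \tag{2.4}
$$

Its velocity is $V=z-w=j(a,u)(2u-1)$. The wave of size $0$ is the homogeneous state, and its velocity plays no role.

For $b>0$ and $cb<2$ put

$$
\Omega(a)=b\,j(a,u(a)),\qquad F(a)=\int_0^a\log\frac{r(a')}{\Omega(a')}\,da'. \tag{2.5}
$$

The set of *selected sizes* is

$$
\mathcal A=
\begin{cases}
\text{the set of maximizers of }F\text{ on }[0,n], & b>0,\ cb<2,\\
\{n\}, & b=0,\\
\{0\}, & cb\ge2 .
\end{cases}
$$

**Theorem 1 (phase diagram).** *Let $b>0$ and $cb<2$.*

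1. *$\mathcal A$ is a finite subset of $[0,n)$. It is a single point for all but at most countably many $v$.*
2. *There is $v_c\in(0,\infty)$, depending on $p,m,b,c$, such that $\mathcal A=\{0\}$ for $v>v_c$ and $0\notin\mathcal A$ for $v<v_c$. The selected sizes stay bounded away from $0$ as $v\uparrow v_c$.*
3. *For each positive $a\in\mathcal A$, the densities in the fluid are*
$$
\varrho_+^{\rm fl}=bz=\rho(a),\qquad \varrho_-^{\rm fl}=bw=1-\rho(0). \tag{2.6}
$$

*Proof.* The function $\Omega$ does not depend on $v$. It is continuous and positive, with $\Omega(0)=1$ and $\Omega(a)<1$ for $a>0$. Hence $F'$ is negative near both $0$ and $n$. Being analytic, it has finitely many zeros.

A positive maximizer satisfies $r(a)=\Omega(a)$, which is (2.6). It also satisfies $\Omega(a)\le n/(n+v)$, which keeps it away from $0$.

The derivative $F'(a)$ decreases strictly with $v$. For small $v$ we have $F(n/2)>0$, and for large $v$ we have $F'<0$ everywhere. So $v_c=\sup\{v:\max F>0\}$ has the stated properties.

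The same monotonicity shows that, if $v<v'$, no maximizer for $v'$ exceeds a maximizer for $v$. The intervals $[\min\mathcal A,\max\mathcal A]$ therefore have disjoint interiors, and only countably many of them are nondegenerate. ∎

Waves of size $a>0$ obeying (2.6) exist exactly when

$$
v\le\max_a\,(n-a)\big(1/\Omega(a)-1\big).
$$

The transition point $v_c$ is fixed by the equal-area rule $F'(a)=F(a)=0$ at a positive maximizer.

### 2.3 The stochastic model follows the wave

A profile assigns a product measure to each point of the circle, and thereby a probability to each finite pattern of the letters $+,-,0$. We call a configuration *$\varepsilon$-close* to $\varrho^a(\cdot-X)$ if the following two conditions hold.

- For each pattern of at most $1/\varepsilon$ letters and each arc, the number of occurrences in the arc, divided by $L$, is within $\varepsilon$ of the integral of the pattern's probability over the arc.
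- If $a>0$, one cluster has its ends within $\varepsilon L$ of $LX$ and $L(X+a)$. All other clusters (all clusters, if $a=0$) are shorter than $\varepsilon L$.

Let $\mu$ be the stationary measure and $\omega(t)$ the stationary process.

**Theorem 2 (roundabout motion).** *Assume (1.1), with any $b\ge0$ and $c\in\mathbb R$. For all $\varepsilon,T>0$ there is $\kappa>0$ such that, for large $L$, the following event has probability at least $1-e^{-\kappa L}$. There are $a\in\mathcal A$ and $X$ such that*

$$
\omega(tL^2)\ \text{ is $\varepsilon$-close to }\ \varrho^a(\,\cdot-X+Vt)\qquad\text{for all }t\in[0,T].
$$

In the original units, the condensate drifts counter-clockwise with velocity $V/L$. States with two or more macroscopic condensates have exponentially small probability.

**Theorem 3 (metastability).** *Let $b>0$ and $cb<2$, and let $B$ be the set of configurations whose clusters are all shorter than $\varepsilon L$. For every small enough $\varepsilon$ there is $\kappa>0$ such that the process started from $\mu(\cdot\,|B)$ stays in $B$ up to time $e^{\kappa L}$, with probability tending to one.*

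For $v<v_c$, Theorem 2 shows that $\mu(B)$ is exponentially small. The mixing time is then exponentially large.

Below, $C$ denotes constants independent of $L$ and of the small auxiliary parameters.

## 3 The weight of a cluster

### 3.1 The quadratic algebra

We use the known matrix product solution [2,3], based on Ref. [11]. The relations

$$
qDE-ED=\frac{D+E}{L},\qquad D|\Phi\rangle=b_L|\Phi\rangle,\qquad \langle\Psi|E=b_L\langle\Psi| \tag{3.1}
$$

are consistent. They determine, for each word $\tau$ in the letters $+$ and $-$, the number

$$
f(\tau)=\frac{\langle\Psi|\tau(D,E)|\Phi\rangle}{\langle\Psi|\Phi\rangle},
$$

where $+$ is replaced by $D$ and $-$ by $E$. The unique stationary measure is

$$
\mu(\omega)=\frac1Z\prod_{\text{clusters }\tau\text{ of }\omega}f(\tau). \tag{3.2}
$$

Define

$$
h_s=\frac{q^{-1}+\dots+q^{-s}}{L},\qquad h(x)=\frac{1-e^{-cx}}{c},
$$

with $h_0=0$, and with $h(x)=x$ when $c=0$. Then $h_s=h(s/L)(1+o(1))$ uniformly for $1\le s\le CL$. Also $h'=1-ch$, so $\log h$ is concave.

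**Lemma 2.** *For a word of length $k\le N$, $f(\tau)$ is a polynomial in $b_L$ of degree at most $k$, with nonnegative coefficients. For large $L$,*

$$
(b_L-Ck/L)_+^k\le f(\tau)\le(b_L+Ck/L)^k. \tag{3.3}
$$

*If $cb<2$, then $f(\tau)\ge b_L^k$. If $cb\ge2$, then $f(\tau)\le(b+o(1))^k$.*

*Proof.* Suppose that the last $+$ in $\tau$ is followed by $s$ minus signs. By (3.1),

$$
DE^s=q^{-s}E^sD+\frac1L\sum_{i=0}^{s-1}q^{-i-1}E^i(D+E)E^{s-1-i}.
$$

Thus $f(\tau)$ is a positive combination of weights of words of length $k-1$. The sum of the coefficients is

$$
q^{-s}b_L+2h_s=b_L+(2-c_Lb_L)h_s .
$$

For a word with no $+$, the same holds with $s=0$. Since $h_s\le Ck/L$, all the claims follow by induction on $k$. ∎

### 3.2 Long clusters

Assume $cb<2$, and put

$$
e(a,u)=-\int_0^a\log j(a',u)\,da'. \tag{3.4}
$$

By Lemma 1 and dominated convergence, $e$ is continuous in $(a,u,b)$, including at $a=0$ and $b=0$. The ratio $\bar e(a,u)=e(a,u)/a$ increases strictly with $a$. For $b>0$ it tends to $\log b$ as $a\to0$.

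We write $\tau_i=1$ for $+$ and $\tau_i=0$ for $-$, and $|\tau|_\pm$ for the numbers of the two signs. Let $\pi_{a,u}$ be the product measure on words of length $aL$ with densities $\rho_{a,u}(i/L)$. A word is *typical* if all its partial sums are within $L^{2/3}$ of their means under $\pi_{a,u}$.

**Proposition 3.** *Let $b>0$ and $cb<2$. Uniformly for $(a,u)$ in compact subsets of $(0,\infty)\times(0,1)$, every word of length $k=aL$ satisfies*

$$
u^{|\tau|_+}(1-u)^{|\tau|_-}f(\tau)\le e^{Le(a,u)+o(L)}\,\pi_{a,u}(\tau). \tag{3.5}
$$

*The reverse inequality holds for typical words. Moreover,*

$$
\partial_ue=\frac Pu-\frac{a-P}{1-u}. \tag{3.6}
$$

*Proof.* **Step 1: a positive representation.** By Lemma 2, replacing $b_L$ by any $b'\to b$ changes $f$ by a factor $e^{o(L)}$. If $cb<1$, we take $b'=h_{s_*}$ for a suitable $s_*=O(L)$. If $1\le cb<2$, we take $b'=\max(b,1/c_L)$, which exceeds every $h_s$.

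On sequences $\phi(s)$, $s\ge1$, with $\phi(0)=0$, set

$$
(D\phi)(s)=h_s\big[\phi(s)+\phi(s+1)\big],\qquad (E\phi)(s)=h_s\big[\phi(s)+\phi(s-1)\big].
$$

These are a special case of the matrices of Ref. [7]. They satisfy the first relation of (3.1), because $qh_{s+1}-h_s=1/L$. The other two relations hold, with $b'$ in place of $b_L$, for

$$
\Phi(s)=\prod_{i=1}^{s-1}\frac{b'-h_i}{h_i},\qquad \Psi(s)=\frac{\Phi(s)}{h_s}.
$$

The sequence $\Phi$ is nonnegative and log-concave. It has finite support if $cb<1$, and decays geometrically otherwise. Therefore

$$
f(\tau)=\frac{e^{o(L)}}{\langle\Psi|\Phi\rangle}\sum_{s_0,\sigma}\Psi(s_0)\,\Phi(s_k)\prod_{i=1}^kh_{s_{i-1}},\qquad s_i=s_{i-1}+\tau_i-\sigma_i . \tag{3.7}
$$

The sum runs over $s_0$ and $\sigma\in\{0,1\}^k$ such that all $s_i\ge1$.

Let

$$
g(x)=\int_0^x\log\frac{b-h(x')}{h(x')}\,dx',
$$

and define $x_*$ by $h(x_*)=b/2$, which is possible because $cb<2$. Riemann sums give $\log\Phi(\lfloor Lx\rfloor)=Lg(x)+o(L)$ wherever $0<h(x)<b$. They also give

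$$
\log\langle\Psi|\Phi\rangle=2Lg(x_*)+o(L).
$$

For $C$ large, the terms with $s_0>CL$ contribute less than any prescribed exponential. Since the right side of (3.5) is at least $e^{-C'L}$, we may discard them.

**Step 2: the optimal path.** Write $\rho=\rho_{a,u}$ and $R=z(1-\rho)+w\rho$. Define $x(y)$, $\theta(y)$ and $\bar\sigma(y)$ by

$$
h(x)=\frac{\rho(1-\rho)}R,\qquad e^{\theta}=\frac{w\rho}{z(1-\rho)},\qquad \bar\sigma=\frac1{1+e^\theta}.
$$

There is a unique such $x>0$, because $1-c\rho(1-\rho)/R=Q/R>0$. Substitution shows that

$$
\mathcal H(x,\theta):=h(x)\,(ue^\theta+1-u)(1+e^{-\theta})=\frac1j,\qquad \frac{ue^\theta}{ue^\theta+1-u}=\rho . \tag{3.8}
$$

From (2.1) we get $\theta'=-Q/(\rho(1-\rho))=-h'(x)/h(x)$. Differentiating (3.8) then gives $x'$. The result is Hamilton's equations,

$$
\theta'=-\partial_x\log\mathcal H,\qquad x'=\partial_\theta\log\mathcal H=\rho-\bar\sigma . \tag{3.9}
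$$

The boundary conditions in (2.1) become $h(x(0))=b(1-\bar\sigma(0))$ and $h(x(a))=b\bar\sigma(a)$. Equivalently,

$$
g'(x(0))=-\theta(0),\qquad g'(x(a))=\theta(a). \tag{3.10}
$$

Set

$$
I=-\int_0^a\theta x'\,dy+g(x(0))+g(x(a))-2g(x_*).
$$

Vary $a$ and $u$ at fixed $y/a$. The boundary terms cancel by (3.10), and (3.8)–(3.9) give

$$
\delta I=-\int_0^a(x'\,\delta\theta-\theta'\,\delta x)\,dy
=a\,\delta\log j+\delta u\int_0^a\partial_u\log\mathcal H\,dy .
$$

Here $\partial_u\log\mathcal H=\rho/u-(1-\rho)/(1-u)$. As $a\to0$ we have $\rho\to u$ and $x\to x_*$, so $I\to0$. It follows that

$$
I-a\log j=e(a,u), \tag{3.11}
$$

and that (3.6) holds.

**Step 3: the bounds.** Write $x_i=x(i/L)$ and $\theta_i=\theta(i/L)$. Concavity, with (3.9) and (3.10), gives

$$
\begin{aligned}
\log h_{s_{i-1}}&\le\log h(x_i)-\theta'(i/L)\,(s_{i-1}/L-x_i)+o(1),\\
\log\Psi(s_0)&\le Lg(x_0)-\theta_0\,(s_0-Lx_0)+o(L),\\
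\log\Phi(s_k)&\le Lg(x_k)+\theta_k\,(s_k-Lx_k)+o(L).
\end{aligned}
$$

Add these inequalities and sum by parts. Each term of (3.7), including the prefactor, is then at most

$$
e^{LI+o(L)}\prod_{i=1}^kh(x_i)\,e^{\theta_i(\tau_i-\sigma_i)}. \tag{3.12}
$$

Multiply by $u^{|\tau|_+}(1-u)^{|\tau|_-}$. Sum over all $\sigma$, and over the $O(L)$ values of $s_0$. By (3.8) the result is $e^{LI+o(L)}j^{-k}\pi_{a,u}(\tau)$. With (3.11), this is (3.5).

For the reverse inequality let $\tau$ be typical. Keep only $s_0=\lfloor Lx_0\rfloor$ and those $\sigma$ whose partial sums are within $L^{2/3}$ of the partial sums of $\bar\sigma(i/L)$. By (3.9), these paths have $s_i=Lx_i+o(L)$. They are therefore allowed, and (3.12) is an equality for them up to $e^{o(L)}$. They carry a fraction $1-o(1)$ of the total weight $\sum_\sigma\prod_ie^{-\theta_i\sigma_i}$. ∎

## 4 The stationary state for $b>0$

In this section and the next we prove Theorem 2 at a single time:

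$$
\mu\big(\omega\text{ is $\varepsilon$-close to }\varrho^a(\cdot-X)\text{ for some }a\in\mathcal A\text{ and some }X\big)\ge1-e^{-\kappa L}. \tag{4.1}
$$

We use the following consequence of Hoeffding's inequality. Under any product measure, the probability that one of the pattern counts of Sec. 2.3 differs from its mean by $\varepsilon L/2$ is at most $e^{-\kappa_0L}$. The constant $\kappa_0>0$ depends on $\varepsilon$ and not on the measure.

### 4.1 The case $cb\ge2$

A fraction $1-o(1)$ of all configurations has no cluster longer than $\sqrt L$. By (3.3), each of these has weight at least $b^Ne^{-o(L)}$. By Lemma 2, every configuration has weight at most $b^Ne^{o(L)}$.

Hence $\mu$ is at most $e^{o(L)}$ times the uniform measure, and so at most $e^{o(L)}$ times the homogeneous product measure. Under the latter, clusters of length $\varepsilon L$ are exponentially rare. This proves (4.1) with $a=0$.

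### 4.2 The free energy for $cb<2$

There are $e^{LS(\alpha)+o(L)}$ ways to place $\alpha L$ unsigned charges among the vacancies, where

$$
S(\alpha)=(\alpha+v)\log(\alpha+v)-\alpha\log\alpha-v\log v .
$$

Define

$$
H(a,u)=(n-a)\log b+S(n-a)-p\log u-m\log(1-u),\qquad G=e+H .
$$

By (3.4) and (3.6),

$$
\partial_aG=\log\frac{r(a)}{b\,j(a,u)},\qquad \partial_uG=\frac{P(a,u)+(n-a)u-p}{u(1-u)} .
$$

The second expression vanishes at $u(a)$. Therefore

$$
G(a,u(a))=G(0,p/n)+F(a). \tag{4.2}
$$

Let $G_*$ be the maximum of (4.2).

**Lower bound.** Fix $a\in[0,n)$ and $u=u(a)$. Consider the configurations with a cluster of length $\lfloor aL\rfloor$ at a given place, the remaining charges being placed arbitrarily. By Lemma 2, these remaining charges weigh at least $b_L$ each.

Multiply and divide by $u^{N_+}(1-u)^{N_-}$ and apply Proposition 3. The total weight is at least $e^{LG(a,u)-o(L)}$ times the probability of the following event. Choose the signs independently, with law $\pi_{a,u}$ in the cluster and with density $u$ outside it. The event is that the cluster is typical and that there are exactly $N_+$ plus signs in all.

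By (2.3), the mean number of plus signs is $N_++o(L)$. Changing $o(L)$ signs outside the cluster corrects this number, at a cost $e^{o(L)}$. So the probability is $e^{-o(L)}$, and

$$
Z\ge e^{LG_*-o(L)}. \tag{4.3}
$$

**Upper bound.** Fix $\delta>0$, and call a cluster *long* if it is longer than $\delta L$. Group the configurations into classes according to the positions and lengths $a_1L\ge a_2L\ge\dots$ of their long clusters. There are polynomially many classes. Put $a=\sum_ia_i$.

Use (3.5) for the long clusters and (3.3) for the others, and drop the constraint on the number of plus signs. Since $\sum_ie(a_i,u)\le a\,\bar e(a_1,u)$, the weight of a class is at most

$$
\exp L\big[\,a\,\bar e(a_1,u)+H(a,u)+C\delta+o(1)\,\big]. \tag{4.4}
$$

This holds uniformly for $u$ in a compact subset of $(0,1)$. For $u=u(a)$, the bracket equals

$$
G(a,u(a))-a\big[\bar e(a,u)-\bar e(a_1,u)\big]+C\delta+o(1).
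$$

Fix a small $\varepsilon'>0$. Suppose that $a$ is at distance at least $\varepsilon'$ from $\mathcal A$, or that $a-a_1\ge\varepsilon'$. By compactness and the strict monotonicity of $\bar e$, the first two terms are then below $G_*$ by an amount that does not depend on $\delta$.

Choose $\delta\le\varepsilon'$ small enough and compare with (4.3). Outside an exponentially rare event, the longest cluster has a length $k$ within $2\varepsilon'L$ of $aL$ for some $a\in\mathcal A$, and all other clusters are at most $\varepsilon'L$ long.

### 4.3 The profile

Fix such an $a$ and $k$, and the position of the longest cluster. Put $u=u(a)$ and $r=r(a)$. Let $\pi$ be the product measure which equals $\pi_{k/L,u}$ on that cluster and has densities $(ru,\,r(1-u))$ elsewhere. If $a=0$, use the homogeneous product measure.

We have

$$
r^{N-k}(1-r)^{N_0}=e^{-LS(n-a)+O(\varepsilon')L}.
$$

So (3.3), (3.5) and (4.3) give, for the configurations in question,

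$$
\mu(\omega)\le e^{C\varepsilon'L}\,\pi(\omega).
$$

Take $\varepsilon'$ so small that $C\varepsilon'<\kappa_0/2$, and that the mean pattern counts under $\pi$ are within $\varepsilon L/4$ of those of the wave. Hoeffding's bound, summed over $k$ and the position, proves (4.1).

### 4.4 Proof of Theorem 3

Most placements of the charges lie in $B$. The argument for (4.3), with $a=0$, therefore shows that $B$ has weight at least $e^{LG(0,p/n)-o(L)}$.

A jump changes the length of a cluster by at most one. So the process can leave $B$ only from the subset $\partial B$ on which the longest cluster has length $\lceil\varepsilon L\rceil-1$.

Apply (4.4) to $\partial B$ with $u=p/n$. Concavity of $S$ gives $S(n-a)\le S(n)+a\log r(0)$. The bracket in (4.4) is then at most

$$
G(0,p/n)+a\big[\bar e(\varepsilon,p/n)-\log b+\log r(0)\big]+C\delta+o(1).
$$

For small $\varepsilon$ the coefficient of $a$ is negative, and $a\ge\varepsilon-o(1)$. Taking $\delta$ small, we find that $\mu(\partial B)/\mu(B)$ is exponentially small.

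The total jump rate is at most $CL$. By stationarity, the probability of leaving $B$ before time $t$ is at most $CLt\,\mu(\partial B)/\mu(B)$. ∎

## 5 The stationary state for $b=0$

A superscript $\beta$ will denote quantities computed with a small $\beta>0$ in place of $b$. For $b=0$, put $u=u(n)$ and

$$
G_0=e(n,u)-p\log u-m\log(1-u).
$$

**Lower bound.** Since $\lambda\le1$, we have $b_L\ge qh_1$. By Lemma 2, $f$ is at least a constant times its value for $b'=h_1$. For that choice $\Phi$ is supported at $s=1$, so the weight is the sum of $\prod_ih_{s_{i-1}}$ over paths from height $1$ to height $1$.

Take $\gamma>0$ small and $\beta=\gamma^2$. Define $u'$ by $P^\beta(n-2\gamma,u')=p-\gamma$. By Lemma 1, $u'\to u$ as $\gamma\to0$.

Put all the charges into one cluster of the form

$$
(+)^{d_+}\ \tau\ (-)^{d_-},
$$

where $\tau$ is typical for $\pi^\beta_{n-2\gamma,u'}$. The numbers $d_\pm=\gamma L+o(L)$ are chosen to give the exact totals $N_\pm$.

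Along $\tau$, use the paths of Step 3 in Sec. 3.2. Their end heights are of order $\beta L$, because $\bar\sigma(0)\to0$ and $\bar\sigma(a)\to1$ as $\beta\to0$. Along the prefix, climb from $1$ to the initial height and stay there. Along the suffix, stay at the final height and then descend to $1$. These two pieces contribute at least $e^{-CL\gamma\log(1/\gamma)}$.

The boundary factor $\Psi(s_0)\Phi(s_k)/\langle\Psi|\Phi\rangle$ of Sec. 3.2 is at most $e^{o(L)}$, since $g\le g(x_*)$. Omitting it therefore does not weaken the lower bound obtained there. Summing over $\tau$, we get

$$
\liminf\frac{\log Z}L\ge e^\beta(n-2\gamma,u')-(p-\gamma)\log u'-(m-\gamma)\log(1-u')-C\gamma\log\frac1\gamma .
$$

Letting $\gamma\to0$ gives $Z\ge e^{LG_0-o(L)}$.

**Upper bound.** For each fixed $\beta>0$ and large $L$, Lemma 2 gives $f\le f^\beta$. We use this for the long clusters, and (3.3) for the others. Letting $\beta\to0$ after $L\to\infty$, the bracket in (4.4) is replaced by

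$$
a\,\bar e(a_1,u)+(n-a)\log(C\delta)+S(n-a)-p\log u-m\log(1-u)+o(1).
$$

Given $\varepsilon'$, choose $\varepsilon''\le\varepsilon'$ so small that this is uniformly below $G_0$ whenever $n-a\le\varepsilon''$, $a-a_1\ge\varepsilon'$ and $C\delta\le1$. Then choose $\delta$ so small that it is also uniformly below $G_0$ whenever $n-a>\varepsilon''$. Outside an exponentially rare event, the longest cluster thus has length $k\ge(n-2\varepsilon')L$.

The other charges weigh at most $1$ each, by (3.3). Their positions and signs can be chosen in $e^{\xi L}$ ways, where $\xi\to0$ as $\varepsilon'\to0$. By (3.5), the probability that the longest cluster is a given word $\tau$ is then at most $e^{\xi'L}\pi^\beta_{k/L,u}(\tau)$, where $\xi'\to0$ as $\varepsilon',\beta\to0$.

In this limit $\rho^\beta_{k/L,u}$ converges uniformly to $\rho_{n,u}$. Hoeffding's bound proves (4.1) with $a=n$.

## 6 The drift of the condensate

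We now complete the proof of Theorem 2. Let $\Gamma$ be the event in (4.1), with a tolerance $\varepsilon'$ much smaller than $\varepsilon$.

In the stationary state, entrances into $\Gamma^c$ and exits from it occur at the same rate, which is at most $CL\,\mu(\Gamma^c)$. So the process stays in $\Gamma$ during $[0,TL^2]$, except with exponentially small probability.

The set $\mathcal A$ is finite, and cluster lengths change by single steps. Hence the size $a$ remains the same throughout this time. If $a=0$, we are done.

If $a>0$, the condensate always lies between the same two vacancies. Let $LX_t$ be the position of the left one at time $tL^2$, and put

$$
\xi_t=X_t-X_0+Vt .
$$

We must show that $\xi_t$ stays small. Choose a smooth function $\varphi\ge0$, not identically zero, with support in $(a/4,3a/4)$. Define

$$
Y_t=\frac1L\sum_i\varphi\Big(\frac iL-X_0+Vt\Big)\,\tau_i(tL^2),
$$

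where $\tau_i$ is now the indicator of a positive particle at site $i$.

Stop the process when it leaves $\Gamma$ or when $|\xi_t|>a/8$. Until then, the support of the test function lies inside the condensate. There the current of positive particles across a bond is

$$
\tau_i-\tau_{i+1}+(q-1)\tau_i(1-\tau_{i+1}).
$$

Dynkin's formula gives

$$
Y_t-Y_0=\int_0^t\frac1L\sum_i\Big[(V\varphi'+\varphi'')\tau_i+c\,\varphi'\,\tau_i(1-\tau_{i+1})\Big]dt'+M_t+o(1).
$$

The martingale $M$ has jumps of size $O(L^{-2})$, occurring at a total rate $O(L^3)$. By the exponential martingale inequality, $\sup_{t\le T}|M_t|\le\varepsilon'$ except with exponentially small probability.

On $\Gamma$, the pattern counts show that the integrand equals, up to $O(\varepsilon')$,

$$
\int\varphi'(y)\,\big[V\rho-\rho'+c\rho(1-\rho)\big](y-\xi_{t'})\,dy .
$$

By (2.2) the square bracket is the constant $z$, so this integral vanishes. Therefore $|Y_t-Y_0|\le C(1+T)\varepsilon'$.

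On $\Gamma$ we also have

$$
Y_t=\Theta(\xi_t)+O(\varepsilon'),\qquad \Theta(\xi)=\int\varphi(y)\,\rho(y-\xi)\,dy .
$$

Since $\rho'<0$, the derivative $\Theta'$ is bounded below by a positive constant in the range considered. Hence $|\xi_t|\le C(1+T)\varepsilon'$. For small $\varepsilon'$ the threshold $a/8$ is never reached, and the theorem follows with $X=X_0$. ∎

## 7 Comparison between the exact and the mean-field results

A roundabout solution in the sense of Ref. [1] has a constant mean-field current in the moving frame. In our units, that current for the positive particles is

$$
V\varrho_++\frac{\varrho_+\varrho_0}{b}+c\,\varrho_+\varrho_-+\varrho_+\varrho_-'-\varrho_-\varrho_+',\qquad \varrho_0=1-\varrho_+-\varrho_- .
$$

Evaluate it on the exact wave. In the condensate it equals $z$, by (2.2). In the fluid, by (2.6), it equals

$$
z-b(2-cb)\,zw. \tag{7.1}
$$

Thus, whenever $b>0$ and a condensate is present, the true limit is *not* a solution of the two-component Burgers equations. The Burgers profile inside the condensate and the continuity conditions of Ref. [1] survive. The matching of the mean-field currents must be replaced by $\varrho_+^{\rm fl}=bz$ and $\varrho^{\rm fl}_-=bw$.

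The difference is explicit for $c=0$ and $p=m$. In that case $u=1/2$ and $\Omega(a)=2b/(a+2b)$. The length of the condensate satisfies

$$
a(n-a)=2bv\quad\text{(exact)},\qquad a(n-a)=2b(v+n-a)\quad\text{(mean-field)}.
$$

The selected length for $v<v_c$ is

$$
a=\tfrac12\Big(n+\sqrt{n^2-8bv}\Big).
$$

The discrepancy (7.1) disappears as $b\to0$. At fixed $\lambda$ the mean-field wave is therefore exact. It contains all but $o(L)$ of the charges, and it solves (2.1) with $a=n$, $\rho(0)=1$ and $\rho(n)=0$. For $q=1$ this gives

$$
\rho(y)=\frac{e^{Vn}-e^{Vy}}{e^{Vn}-1},\qquad \frac{p-m}{p+m}=\coth\frac{Vn}2-\frac2{Vn}.
$$

This is the formula from which Ref. [1] obtained the drift velocity $9.602/L$ for $p=0.4$ and $m=0.1$. Theorem 2 proves the formula for the stochastic model.

## 8 Conclusion

In the limit (1.1), and for all positive densities, the stationary process converges to a rigidly rotating wave given by Eqs. (2.1)–(2.5). Its profile and velocity depend on the hopping rate only through $b$, and there are three cases.

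- For $b=0$, one condensate holds almost all the charges, and mean-field theory is exact.
- For $b>0$ and $cb<2$, there is a first-order transition at $v_c$. The homogeneous state is metastable below it, and the mean-field equations need the correction found in Sec. 7.
- For $cb\ge2$, there is no condensate.

These results do not conflict with the absence of a transition found in Refs. [3,4]. There $q\ne1$ is fixed while the ring grows, whereas here $q-1$ is at most of order $1/L$. We make no claim about fixed $q\neq1$.

Two questions remain. We have not excluded that, at countably many values of $v$, several positive sizes are selected together; Theorem 2 holds at such values as stated. The Brownian motion of the condensate observed in Ref. [1] is a lower-order effect on our time scale, and we have not computed its diffusion coefficient.
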